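\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\trim}{\mathrm{trim}}
\newcommand{\dGP}{d_{\mathrm{GP}}}

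\title{Continuum asymptotics for tree growth models\\ with biased backward dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markov chains of growing plane trees in which a step back in time deletes one leaf, chosen with probabilities that may depend on the whole tree. For uniform deletion, Geldbach (2023) classified the extremal chains by decorated interval partition trees and proved a Gromov--Prokhorov scaling limit. We determine exactly how much bias these two theorems tolerate. Suppose that the deletion probabilities in a tree with $n$ leaves are within a factor $1\pm\eps_n$ of uniform, where $\sqrt n\,\eps_n$ is non-decreasing, and put $\phi_n=\sqrt n\sum_{m>n}\eps_m/m$. The classification holds for all such dynamics if and only if $\sum_n n^{-1}\phi_ne^{-\phi_n^2/2}=\infty$. For $\eps_n=c\sqrt{\log\log n/n}$ this means $c\le 1/\sqrt2$. The scaling limit needs only $\sum_n\eps_n/n<\infty$, even if the bias is measured in total variation, and this condition is sharp as well.
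\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

One way to specify a model of growing random trees is to prescribe how the trees shrink when time is reversed, and then to ask for all processes compatible with this prescription. The answer is known when a step back in time deletes a uniformly chosen leaf. Here we allow the choice of leaf to be biased, and we find the exact amount of bias at which the answer can change.

Write $\TT_n$ for the finite set of rooted plane trees with $n$ leaves, a root of degree one and no vertex of degree two. The root does not count as a leaf. Let $L(t)$ be the set of leaves of $t$. For non-empty $X\subseteq L(t)$, the \emph{restriction} $t[X]\in\TT_{|X|}$ is the subtree spanned by $X$ and the root, with vertices of degree two suppressed. We identify its leaves with $X$, and we abbreviate $t[L(t)\setminus\{\ell\}]$ to $t-\ell$.

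\begin{definition}\label{def:chain}
A \emph{removal rule} $q$ assigns to every $t\in\TT_n$, $n\ge2$, a probability vector $q(t,\cdot)$ on $L(t)$. A \emph{$q$-chain} is a process $(T_n,n\ge1)$ with $T_n\in\TT_n$ such that, conditionally on $(T_m,m\ge n)$, the tree $T_{n-1}$ is distributed as $T_n-\ell$ with $\ell$ drawn from $q(T_n,\cdot)$. The \emph{$q$-pruning} of $t\in\TT_N$ is the finite sequence $T_N=t,T_{N-1},\dots,T_1$ generated by these steps. We measure the distance of $q$ from the uniform rule by
\[
\bias_n(q)=\max_{t\in\TT_n}\max_{\ell\in L(t)}|nq(t,\ell)-1|,
\qquad
\tv_n(q)=\max_{t\in\TT_n}\frac12\sum_{\ell\in L(t)}\Big|q(t,\ell)-\frac1n\Big|\le\frac12\bias_n(q).
\]
A $q$-chain for the rule $q(t,\ell)=1/n$ is called a \emph{uniform chain}.
\end{definition}

A $q$-chain is \emph{extremal} if its law is an extreme point of the convex set of laws of $q$-chains. Convergence of laws of chains or prunings always refers to finite-dimensional distributions.

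The uniform chains are described by the following trees, which are due to Forman \cite{Forman}.

\begin{definition}
An \emph{interval partition tree}, or \emph{IP-tree}, is a complete separable real tree $(\bfT,d)$ with a root $r$ and a probability measure $\mu$, subject to two conditions. It is spanned by $r$ and the support of $\mu$. Moreover, if $x$ is a branchpoint or a point of the support, then the set of descendants of $x$, including $x$, has mass $1-d(r,x)$.
\end{definition}

A \emph{decorated} IP-tree also carries the planar order, the branch weight function and the branchpoint weight functions of \cite[Theorem 1.5]{Geldbach}. It generates a uniform chain $(S_n,n\ge1)$ by \cite[Construction 1.7]{Geldbach}. One draws independent points $\xi_i$ from $\mu$, attaches a pendant leaf at each, and lets $S_n$ be the tree spanned by the first $n$ of these leaves. The decorations, together with an independent uniform mark for each point, fix the left-to-right order. We denote the law of this chain by $\rho_\bfT$. The precise form of the decorations will play no role.

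\begin{theorem}[Geldbach {\cite[Theorem 1.5 and Corollary 1.10]{Geldbach}}]\label{thm:G1}
Every extremal uniform chain has law $\rho_\bfT$ for a decorated IP-tree $\bfT$, and this law determines $(\bfT,d,r,\mu)$ up to isometry. The law of every uniform chain is a mixture of such laws.
\end{theorem}

Conversely, each $\rho_\bfT$ is extremal by the Hewitt--Savage law, since $S_n$ is a symmetric function of the first $n$ marked points. Let $\partial$ be the set of decorated IP-trees, two being identified when they generate the same law. For $B\subseteq\TT_n$ and a tree $t$ with at least $n$ leaves, put
\[
h_B(t)=\PP(t[X]\in B),\qquad h_B(\bfT)=\rho_\bfT(S_n\in B),
\]
where $X$ is a uniform $n$-element subset of $L(t)$. We give $\partial$ the topology generated by the functions $h_B$. We write $t_k\to\bfT$ if the sizes of the trees $t_k$ tend to infinity and $h_B(t_k)\to h_B(\bfT)$ for all $n$ and all $B\subseteq\TT_n$.

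Call a sequence $(\eps_n)$ of positive numbers \emph{admissible} if $\sqrt n\,\eps_n$ is non-decreasing and $\sum_n\eps_n/n<\infty$. For such a sequence we set
\begin{equation}\label{eq:test}
\delta_n=\sum_{m>n}\frac{\eps_m}{m},\qquad \phi_n=\sqrt n\,\delta_n,\qquad
I(\eps)=\sum_{n\ge1}\frac{\phi_n}{n}\,e^{-\phi_n^2/2}.
\end{equation}
Our main result is the following dichotomy.

\begin{theorem}[Classification]\label{thm:main}
Let $(\eps_n)$ be admissible.
\begin{enumerate}
\item[(i)] Suppose that $I(\eps)=\infty$, and let $q$ be any removal rule with $\bias_n(q)\le\eps_n$ for all large $n$. Then for every $\bfT\in\partial$ there is exactly one law $\rho^q_\bfT$ of a $q$-chain under which $T_n\to\bfT$ almost surely. It is given by Construction \ref{con:sampling}. The map $\bfT\mapsto\rho^q_\bfT$ is a homeomorphism from $\partial$ onto the set of laws of extremal $q$-chains.
\item[(ii)] Suppose that $I(\eps)<\infty$. Then there is a removal rule $q$ with $\bias_n(q)\le\eps_n$ for all $n$ such that two extremal $q$-chains with different laws converge almost surely to the same $\bfT\in\partial$.
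\end{enumerate}
\end{theorem}

The series $I(\eps)$ is the one in the Kolmogorov--Erd\H{o}s test \cite{Erdos}: it diverges precisely when simple random walk almost surely exceeds $\sqrt n\,\phi_n$ infinitely often. Part (i) assumes nothing about the way in which $q$ depends on the tree. It contains the uniform rule as a special case, and Theorem \ref{thm:G1} enters its proof as the description of $\partial$.

The closest earlier work concerns uniform deletion. Evans, Gr\"ubel and Wakolbinger \cite{EGW} treated binary trees. Gerstenberg \cite{Gerstenberg} described the Doob--Martin boundary for arbitrary degrees, including its topology, by compact subsets of a triangle. The IP-tree description is due to Forman \cite{Forman} for non-plane trees and to Geldbach \cite{Geldbach} for plane trees. Recently Zhang \cite{Zhang} found the boundary for another specific backward dynamics, which comes from uniform increasing labellings. Non-uniform dynamics have been studied for sequences, notably on weighted Pascal graphs \cite{Gnedin,GO} and under weighted exchangeability \cite{BCRT}. Those results rely on one-dimensional monotonicity or on a product form of the weights, and a general removal rule on trees has neither.

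\begin{construction}\label{con:sampling}
Given $\bfT\in\partial$, sample $S_N$ from $\bfT$ and run the $q$-pruning of $S_N$. Let $\rho_\bfT^q$ be the limit of the law of this pruning as $N\to\infty$. The existence of the limit is part of Theorem \ref{thm:main}(i). For the uniform rule, the pruning has the law of $(S_N,\dots,S_1)$, and we recover $\rho_\bfT$.
\end{construction}

We also obtain all non-extremal chains and the Doob--Martin boundary.

\begin{cor}\label{cor:main}
Let $q$ be as in Theorem \ref{thm:main}(i). The law of every $q$-chain equals $\int_\partial\rho^q_\bfT\,\nu(d\bfT)$ for a unique probability measure $\nu$. The $q$-prunings of trees $t_k$ with sizes tending to infinity converge in law if and only if $t_k\to\bfT$ for some $\bfT\in\partial$, and the limit is then $\rho^q_\bfT$.
\end{cor}

\begin{example}[The threshold]\label{ex:threshold}
If $\eps_n=c\sqrt{\log\log n/n}$ for large $n$, then $\phi_n^2=4n\eps_n^2+o(1)$. Hence $I(\eps)=\infty$ if and only if $c\le1/\sqrt2$. The same expansion holds if $2n\eps_n^2=\log\log n+a\log\log\log n$, and then $I(\eps)=\infty$ if and only if $a\le3/2$.
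\end{example}

\begin{example}[Double stars]\label{ex:double}
Give the child of the root two children, and attach $n-y$ leaves to the left one and $y$ leaves to the right one. Discarding an empty group and suppressing vertices of degree two yields a tree $t_{n,y}\in\TT_n$. For $n\ge3$ the trees with $1\le y\le n-1$ differ from each other and from the star $t_{n,0}=t_{n,n}$. A pruning of a double star has the form $T_m=t_{m,Y_m}$, where $Y_m$ counts the remaining leaves of the right group. If $y_n/n\to1/2$, then $t_{n,y_n}\to\bfT_*$, the tree with two branches of length $1/2$ that end in atoms of mass $1/2$. Both of our sharpness results are proved with double stars.
\end{example}

\begin{example}[Weak selection]
Let $q(t,\ell)$ be proportional to $\exp(g(t,\ell)/\sqrt n)$ for $t\in\TT_n$, where $g$ is any bounded function. For instance, $g$ may indicate whether $\ell$ has a sibling that is a leaf, or it may be the depth of $\ell$ divided by the height of $t$. Then $\bias_n(q)=O(n^{-1/2})$, and Theorem \ref{thm:main}(i) applies.

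Even here $\rho_\bfT^q$ can be singular with respect to $\rho_\bfT$. Let $g$ indicate the right group of a double star that is not a star. By Chebyshev's inequality, $(\log n)^{-1}\sum_{m\le n}m^{-1/2}(Y_m-Y_{m-1}-Y_m/m)$ tends in probability to $0$ under $\rho_{\bfT_*}$ and to $1/4$ under $\rho^q_{\bfT_*}$.
\end{example}

Our second result concerns the trees as metric spaces. We use the trimming and rescaling of \cite{Geldbach}.

\begin{definition}\label{def:trim}
Let $t\in\TT_n$, and let $m_t(v)$ be the fraction of leaves that descend from the vertex $v$. The space $t^\trim$ consists of the vertices of $t$ that are not leaves. Every leaf gives mass $1/n$ to its parent, and distances are
\[
d_t(v,w)=2m_t(v\wedge w)-m_t(v)-m_t(w),
\]
where $v\wedge w$ is the most recent common ancestor. Points at distance zero are identified.
\end{definition}

The Gromov--Prokhorov distance $\dGP$ between two weighted metric spaces is the infimum of all $\eta>0$ for which some coupling of the two measures gives mass at least $1-\eta$ to a relation that distorts distances by at most $\eta$. It is a metric on equivalence classes of such spaces; see \cite{Janson}.

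\begin{theorem}[Geldbach {\cite[Theorems 1.17 and 4.3]{Geldbach}}]\label{thm:G2}
Under $\rho_\bfT$, the spaces $S_n^\trim$ converge almost surely to $(\bfT,d,r,\mu)$ in the metric $\dGP$.
\end{theorem}

This survives much larger perturbations than the classification does. For $t,s\in\TT_n$ put $\Delta(t,s)=1-j/n$, where $j$ is the largest number of leaves of a common restriction of $t$ and $s$.

\begin{theorem}[Scaling limit]\label{thm:scaling}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\sum_n\tv_n(q)/n<\infty$. Then every $q$-chain can be coupled with a uniform chain $(S_n)$ so that $\Delta(T_n,S_n)\to0$ almost surely. There is a random $\bfT\in\partial$ such that, almost surely, $T_n\to\bfT$ and
\[
\dGP\big(T_n^\trim,(\bfT,d,r,\mu)\big)\to0 .
\]
Every $\bfT\in\partial$ is the almost sure limit of some $q$-chain.
\item[(ii)] Suppose that $\eps_n\in[0,1]$ and $\sum_n\eps_n/n=\infty$. Then there are a rule $q$ with $\bias_n(q)\le\eps_n$ for all $n$ and a $q$-chain for which $T_n^\trim$ does not converge in distribution.
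\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem \ref{thm:main}(i), the quantity $\bias_n$ cannot be replaced by $\tv_n$. For $n\ge3$, take a star with $n-1$ leaves, give its leftmost leaf two children, and call the result $t_n$. Let $q(t_n,\cdot)$ be uniform on the other $n-2$ leaves, and let $q$ be uniform on all other trees. Then $\tv_n(q)=2/n$. The trees $t_n$ and the stars form two deterministic $q$-chains, and both converge to the one-point tree.
\end{remark}

The main work lies in the uniqueness of $\rho^q_\bfT$. A non-trivial tail event would produce sets $B_n\subseteq\TT_n$, many of them with $h_{B_n}(\bfT)\ge1/2$, which the chain eventually avoids with positive probability. We know nothing else about these sets. We therefore give every leaf an exponential clock and adjust the speeds of the clocks so that the accumulated bias has been cancelled by the time $n$ leaves remain. The survivors are then a uniform sample, and the change of measure costs as much as a Gaussian deviation of size $\phi_n$. A second moment argument over many values of $n$ yields the series \eqref{eq:test}. The clocks are the total hazard representation from reliability theory \cite{Norros}. Cancelling a discrepancy by a prescribed time is the idea behind coupling by change of measure for diffusions \cite{ATW}. The grid of times follows the classical proofs of the Kolmogorov--Erd\H{o}s test.

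Section \ref{sec:prunings} collects estimates for prunings. Section \ref{sec:classification} proves Theorem \ref{thm:main} from a hitting estimate, Proposition \ref{prop:hitting}, and Section \ref{sec:scaling} proves Theorem \ref{thm:scaling}. The hitting estimate is established in Section \ref{sec:appendix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prunings and martingale estimates}\label{sec:prunings}

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $G$ for a standard normal variable and $\bar\Phi(x)=\PP(G\ge x)$. Martingales attached to a pruning run in the direction of decreasing size.

Since each $\TT_n$ is finite, the laws of $q$-chains form a compact set. For the same reason, $q$-prunings of larger and larger trees have subsequential limits, and these limits are $q$-chains. Given $(T_m,m\ge N)$, the earlier part of a $q$-chain is the $q$-pruning of $T_N$. Thus a $q$-chain is Markov, and its conditional laws given a tail-measurable random variable are again laws of $q$-chains. We use the classical fact that a $q$-chain is extremal if and only if its tail $\sigma$-field is trivial \cite{Dynkin}.

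For a uniform chain and $B\subseteq\TT_n$ we have $h_B(S_m)=\PP(S_n\in B\mid S_m,S_{m+1},\dots)$. By reverse martingale convergence, $S_m\to\bfT$ almost surely under $\rho_\bfT$. By Theorem \ref{thm:G1}, every uniform chain therefore converges almost surely to a random $\bfT\in\partial$ and has conditional law $\rho_\bfT$ given this limit.

We first show that $h_B$ moves little while the tree is much larger than the trees in $B$.

\begin{lemma}\label{lem:slow}
Let $B\subseteq\TT_n$ and $N\ge2n$, and suppose that $\bias_m(q)\le1$ for $m>N$. The $q$-pruning of any tree $t$ with at least $N$ leaves satisfies
\begin{equation}\label{eq:slow}
\EE\,|h_B(T_N)-h_B(t)|\le\sqrt{\frac{2n}{N}}+\sqrt n\sum_{m>N}\frac{\bias_m(q)}{m}.
\end{equation}
The same bound, with $h_B(\bfT)$ in place of $h_B(t)$, holds for a $q$-chain that converges almost surely to $\bfT$.
\end{lemma}

\begin{proof}
Fix $s\in\TT_m$ with $m>2n$, and put $a_\ell=h_B(s-\ell)-h_B(s)$. Then $\sum_\ell a_\ell=0$. Let $X$ be a uniform $n$-element subset of $L(s)$ and let $Z=\sum_{\ell\notin X}a_\ell$. We have $\EE Z=0$ and $\PP(s[X]\in B\mid\ell\notin X)=h_B(s-\ell)$. Hence
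\[
\operatorname{Cov}\big(\II_{\{s[X]\in B\}},Z\big)=\frac{m-n}{m}\sum_\ell a_\ell^2,
\qquad
\operatorname{Var}Z=\frac{n(m-n)}{m(m-1)}\sum_\ell a_\ell^2 .
\]
An indicator has variance at most $1/4$, so the Cauchy--Schwarz inequality gives
\[
\frac1m\sum_\ell a_\ell^2\le\frac{n}{4(m-n)(m-1)}\le\frac{n}{m^2}.
\]
Consequently, given $T_m$, the increment $h_B(T_{m-1})-h_B(T_m)$ has mean at most $\bias_m(q)\sqrt n/m$ in absolute value and second moment at most $2n/m^2$. The centred increments are orthogonal, and summing over $m>N$ proves \eqref{eq:slow}. For the last claim, apply \eqref{eq:slow} conditionally on $T_M$ and let $M\to\infty$.
\end{proof}

The next fact is known \cite{EGW,Gerstenberg}. We include the short proof.

\begin{lemma}\label{lem:compact}
Every sequence of trees with sizes tending to infinity has a subsequence that converges to a point of $\partial$. The space $\partial$ is compact.
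\end{lemma}

\begin{proof}
Pass to a subsequence along which every $h_B(t_k)$ has a limit $g(B)$ and the uniform prunings converge to a uniform chain $(S_N)$. By \eqref{eq:slow}, $\EE|h_B(S_N)-g(B)|\to0$ as $N\to\infty$. The limit $\bfT$ of this chain therefore satisfies $h_B(\bfT)=g(B)$ for all $B$. Every point of $\partial$ is a limit of finite trees, so compactness follows by a diagonal argument.
\end{proof}

\begin{prop}\label{prop:coupling}
Suppose that $\sum_n\tv_n(q)/n<\infty$. Every $q$-chain $(T_n)$ can be coupled with some uniform chain $(S_n)$, and every uniform chain $(S_n)$ with some $q$-chain $(T_n)$, so that for all $n\ge1$ and $\eta>0$,
\begin{equation}\label{eq:coupling}
\PP\Big(\sup_{m\ge n}\Delta(T_m,S_m)>\eta\Big)\le\frac1\eta\sum_{m>n}\frac{\tv_m(q)}{m-1}.
\end{equation}
Under such a coupling, $\Delta(T_n,S_n)\to0$ and the two chains have the same limit in $\partial$, almost surely.
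\end{prop}

\begin{proof}
Fix $N$, and let $t$ have the law of the given chain at time $N$. Starting from $X_N=X_N'=L(t)$, we construct $m$-element sets $X_m,X_m'\subseteq L(t)$ as follows. Choose a bijection $g:X_m\to X_m'$ that fixes $X_m\cap X_m'$ pointwise. Draw $x$ from $q(t[X_m],\cdot)$ and $x'$ uniformly from $X_m$, in such a way that $x\ne x'$ with probability at most $\tv_m(q)$. Remove $x$ from $X_m$ and $g(x')$ from $X_m'$.

Then $T_m=t[X_m]$ is a $q$-pruning and $S_m=t[X_m']$ is a uniform pruning. The number $D_m=|X_m\setminus X_m'|$ satisfies $\Delta(T_m,S_m)\le D_m/m$ and
\[
D_{m-1}\le D_m-\II_{\{x'\notin X_m'\}}+\II_{\{x\ne x'\}}.
\]
Given the previous steps, the mean of the right side is at most $(1-1/m)D_m+\tv_m(q)$. Hence
\[
\frac{D_m}{m}+\sum_{n<k\le m}\frac{\tv_k(q)}{k-1},\qquad m=N,N-1,\dots,n,
\]
is a non-negative supermartingale. Since $D_N=0$, the maximal inequality gives \eqref{eq:coupling} with the supremum restricted to $m\le N$. A subsequential limit of the joint laws as $N\to\infty$ is the required coupling.

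The bound \eqref{eq:coupling} implies $\Delta(T_n,S_n)\to0$ almost surely. Finally, $|h_B(t)-h_B(s)|\le n\Delta(t,s)$ for $B\subseteq\TT_n$, because $n$ sampled leaves all lie in a largest common restriction with probability at least $1-n\Delta(t,s)$.
\end{proof}

We will also need Gaussian tail bounds with the correct prefactor. Lindeberg's method provides them.

\begin{lemma}\label{lem:gauss}
Let $Z_1,\dots,Z_r$ be adapted to a filtration $(\cG_k)$, with partial sums $\Sigma_k$. Let $v_k\in[0,1]$, $A\ge1$, $\sigma\ge1$ and $\gamma>0$ be constants such that $\sum_kv_k^3\le\gamma$, $|Z_k|\le Av_k$ and $|\EE[Z_k\mid\cG_{k-1}]|\le Av_k^3$. There is a constant $C_A$, depending only on $A$, such that the following hold for all real $x$.
\begin{enumerate}
\item[(i)] If $\sum_kv_k^2=\sigma^2$ and $|\EE[Z_k^2\mid\cG_{k-1}]-v_k^2|\le Av_k^3$, then $\PP(\Sigma_r\ge x)\le\bar\Phi(x/\sigma)+C_A\gamma^{1/4}$.
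\item[(ii)] If $\sum_kv_k^2\le\sigma^2$ and $\EE[Z_k^2\mid\cG_{k-1}]\le v_k^2+Av_k^3$, then $\PP(\max_k\Sigma_k\ge x)\le2\bar\Phi(x/\sigma)+C_A\gamma^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\theta=\gamma^{1/4}\le1$. Choose a smooth $f$ with $\II_{[x,\infty)}\le f\le\II_{[x-\theta,\infty)}$ whose first three derivatives are bounded by $C\theta^{-3}$. Put $f_k(y)=\EE f\big(y+(\sum_{j>k}v_j^2)^{1/2}G\big)$. By Taylor's formula, both $\EE[f_k(\Sigma_k)\mid\cG_{k-1}]$ and $f_{k-1}(\Sigma_{k-1})$ are within $C_A\theta^{-3}v_k^3$ of $f_k(\Sigma_{k-1})+\frac12v_k^2f_k''(\Sigma_{k-1})$. Summing over $k$ gives
\[
\PP(\Sigma_r\ge x)\le\bar\Phi\big((x-\theta)/\sigma\big)+C_A\theta^{-3}\gamma\le\bar\Phi(x/\sigma)+C_A\theta .
\]

(ii) Append terms $Z_k=0$ with small $v_k$, so that $\sum v_k^2=\sigma^2$ and $\sum v_k^3\le2\gamma$. Replace $Z_k$ by $0$ once the partial sums have reached $x$. Put $a_k=(v_k^2-\EE[Z_k^2\mid\cG_{k-1}])_+^{1/2}$, and let $\zeta_k$ be fair signs, independent of each other and of the filtration. Part (i) applies to $Z_k+a_k\zeta_k$, with $A+1$ in place of $A$. Given the whole original filtration, $\sum a_k\zeta_k\ge0$ with probability at least $1/2$. The claim follows.
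\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification}\label{sec:classification}

Let $\cP^q_\bfT$ be the set of laws of $q$-chains under which $T_n\to\bfT$ almost surely. Theorem \ref{thm:main} rests on three propositions.

\begin{prop}\label{prop:existence}
Suppose that $\sum_n\bias_n(q)/n<\infty$. Then every $q$-chain converges almost surely to a random point of $\partial$, and the following hold for each $\bfT\in\partial$.
\begin{enumerate}
\item[(a)] The set $\cP^q_\bfT$ is non-empty, compact and convex, and its extreme points are laws of extremal $q$-chains.
\item[(b)] It contains every subsequential limit of the $q$-prunings of trees $t_k\to\bfT$, and every subsequential limit of laws $P_k\in\cP^q_{\bfT_k}$ with $\bfT_k\to\bfT$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:uniqueness}
Under the assumptions of Theorem \ref{thm:main}(i), every law in $\cP^q_\bfT$ has a trivial tail $\sigma$-field.
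\end{prop}

\begin{prop}\label{prop:failure}
If $(\eps_n)$ is admissible and $I(\eps)<\infty$, then there is a rule $q$ with $\bias_n(q)\le\eps_n$ for all $n$ such that $\cP^q_{\bfT_*}$ has more than one element.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Proposition \ref{prop:uniqueness}, every element of the non-empty convex set $\cP^q_\bfT$ is extremal. So this set consists of a single law $\rho^q_\bfT$. Conversely, an extremal $q$-chain has a deterministic limit, and its law therefore lies in some $\cP^q_\bfT$. The map $\bfT\mapsto\rho^q_\bfT$ is injective, and it is continuous by Proposition \ref{prop:existence}(b). As $\partial$ is compact, it is a homeomorphism onto its image. By Proposition \ref{prop:existence}(b) again, the $q$-prunings of any trees $t_k\to\bfT$ converge to $\rho^q_\bfT$. Since $S_N\to\bfT$ almost surely, dominated convergence justifies Construction \ref{con:sampling}.

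(ii) For the rule in Proposition \ref{prop:failure}, the set $\cP^q_{\bfT_*}$ has at least two extreme points by the Krein--Milman theorem. They are laws of extremal $q$-chains by Proposition \ref{prop:existence}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The limit $\bfT$ of a $q$-chain is tail-measurable. The conditional law of the chain given $\bfT$ thus lies in $\cP^q_\bfT=\{\rho^q_\bfT\}$. This gives the mixture, and in any such mixture $\nu$ must be the law of the limit. We have already seen that $t_k\to\bfT$ implies convergence of the prunings. If the prunings converge, then all subsequential limits $\bfT$ of $(t_k)$ have the same $\rho^q_\bfT$, so they coincide. Lemma \ref{lem:compact} now shows that $(t_k)$ converges.
\end{proof}

We record two properties of an admissible sequence for later use:
\begin{equation}\label{eq:regular}
\eps_m\le\delta_n\quad\text{for all }m>n,\qquad\text{and}\qquad \phi_n\le\phi_{n+1}.
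\end{equation}
Indeed, $\delta_{m-1}\ge\sqrt m\,\eps_m\int_m^\infty x^{-3/2}\,dx=2\eps_m$. This gives the first property. It also gives $\delta_m\ge(1-\frac1{2m})\delta_{m-1}\ge\sqrt{1-1/m}\;\delta_{m-1}$, which is the second.

\subsection{Existence of a chain with a given limit}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Almost sure convergence follows from Proposition \ref{prop:coupling}. Applying that proposition to a uniform chain with law $\rho_\bfT$ shows that $\cP^q_\bfT$ is non-empty.

For (b), the bounds of Lemma \ref{lem:slow} pass to the limit $k\to\infty$. Under any subsequential limit we therefore have $\EE|h_B(T_N)-h_B(\bfT)|\to0$ as $N\to\infty$, for every $B$. The almost sure limit of the chain must then be $\bfT$.

Taking $\bfT_k=\bfT$ in (b) shows that $\cP^q_\bfT$ is closed, and hence compact. A non-trivial convex combination of two laws of $q$-chains lies in $\cP^q_\bfT$ if and only if both laws do. This proves the rest of (a).
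\end{proof}

\subsection{Uniqueness when the series diverges}

The following estimate says that a pruning cannot be too successful in avoiding sets of density about one half. It is proved in Section \ref{sec:appendix}.

\begin{prop}\label{prop:hitting}
There are absolute constants $c,K_0>0$ with the following property. Let $(\eps_n)$ be admissible, let $K\ge K_0$ and let $t\in\TT_N$. Let $J$ be a set of at most $K^3$ integers such that $|\log(n/n')|\ge K^{-2}$ for distinct $n,n'\in J$. Suppose that every $n\in J$ satisfies
\[
e^{10K^2}\le n\le N/K^2,\qquad \phi_n^2\le K^2-2,\qquad \bias_m(q)\le\eps_m\ \text{ for all }m>n .
\]
If $B_n\subseteq\TT_n$ and $h_{B_n}(t)\ge\frac12-\frac1K$ for all $n\in J$, then the $q$-pruning of $t$ satisfies
\[
\PP(T_n\in B_n\text{ for some }n\in J)\ge c\,|J|\,K^{-1}e^{-K^2/2}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:uniqueness}]
We may assume that $\phi_n\to\infty$. Otherwise $\eps_n=O(n^{-1/2})$ by \eqref{eq:regular}, and we replace $(\eps_n)$ by the sequence in Example \ref{ex:threshold} with $c=1/2$.

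\textbf{Step 1: a grid of times.} Choose $b_1\ge2$ with $\phi_{b_1}\ge2$, and define
\[
w_k=\phi_{b_k},\qquad b_{k+1}=\lceil w_k^6\,b_k\rceil,\qquad a_k=w_ke^{-w_k^2/2}\log w_k .
\]
The function $xe^{-x^2/2}$ decreases on $[1,\infty)$. So the terms of $I(\eps)$ with $b_k\le n<b_{k+1}$ add up to at most $Ca_k$, and $\sum_ka_k=\infty$. Call $k$ \emph{good} if
\[
w_{k+2}^2\le w_k^2+1\qquad\text{and}\qquad\log b_k\ge10(w_k^2+3).
\]
If $k$ is the $j$-th index that violates the first condition, then $w_k^2\ge j/2-1$. If $k$ violates the second, then $w_k^2\ge ck-3$, because $b_k\ge2^k$. Since $a_k\le Ce^{-w_k^2/4}$, both kinds of indices contribute a finite sum. Hence $\sum_{k\text{ good}}a_k=\infty$.

For good $k$, put $K_k=(w_k^2+3)^{1/2}$, $p_k=K_k^{-1}e^{-K_k^2/2}$, $N_k=b_{k+2}$ and
\[
J_k=\big\{\lceil b_ke^{2i/K_k^2}\rceil:\ i\in\mathbb Z,\ 0\le i<K_k^2\log w_k\big\}\subseteq[b_k,b_{k+1}).
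\]
The logarithms of these integers are at least $2K_k^{-2}-1/b_k\ge K_k^{-2}$ apart. For $n\in J_k$ we have $N_k/n\ge w_k^6$ and $\phi_n^2\le\phi_{N_k}^2\le K_k^2-2$. Thus, for large good $k$, every subset of $J_k$ meets the conditions on $J$ in Proposition \ref{prop:hitting}, with $K=K_k$ and $N=N_k$. Moreover $|J_k|p_k\ge e^{-3/2}a_k$, so
\begin{equation}\label{eq:diverge}
\sum_{k\text{ good}}|J_k|\,p_k=\infty .
\end{equation}

\textbf{Step 2: sets that the chain avoids.} Take a chain with law in $\cP^q_\bfT$, and suppose that $A$ is a tail event with $0<\PP(A)<1$. Let $B_n$ be the set of $t\in\TT_n$ with $\PP(A,\,T_n=t)\le\frac12\PP(T_n=t)$. By the Markov property and L\'evy's zero--one law, $\PP(A\mid T_n)\to\II_A$. Almost surely, then, $T_n\notin B_n$ eventually on $A$, and $T_n\in B_n$ eventually on $A^c$.

For each $n$, either $B_n$ or its complement has probability at least $1/2$ under $\rho_\bfT$. In view of \eqref{eq:diverge}, we can pass to the complements of $A$ and of all $B_n$ if necessary, and assume that
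\begin{equation}\label{eq:diverge2}
\sum_{k\text{ good}}|J_k'|\,p_k=\infty,\qquad\text{where }J_k'=\{n\in J_k:h_{B_n}(\bfT)\ge1/2\}.
\end{equation}

\textbf{Step 3: the last visit.} For good $k$ define the events
\[
A_k=\{T_m\notin B_m\text{ for all }m\ge N_k\},\qquad
F_k=A_k\cap\{T_n\in B_n\text{ for some }n\in J_k'\}.
\]
Step 2 gives $\liminf_k\PP(A_k)\ge\PP(A)$. If $k'\ge k+2$, then $F_k$ and $F_{k'}$ are disjoint, so $\sum_k\PP(F_k)\le2$.

For large $k$ and $n\in J_k'$, Lemma \ref{lem:slow} and Markov's inequality yield
\[
\PP\Big(h_{B_n}(T_{N_k})<\frac12-\frac1{K_k}\Big)
\le K_k\sqrt{\frac{n}{N_k}}\,\big(\sqrt2+\phi_{N_k}\big)
\le\frac{K_k(K_k+2)}{w_k^3},
\]
and the right side tends to zero. Condition on $(T_m,m\ge N_k)$, which determines $A_k$. Apply Proposition \ref{prop:hitting} to $t=T_{N_k}$ and to the set of $n\in J_k'$ with $h_{B_n}(t)\ge1/2-1/K_k$. For all large good $k$ we obtain
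\[
\PP(F_k)\ge c\,p_k\sum_{n\in J_k'}\PP\Big(A_k,\ h_{B_n}(T_{N_k})\ge\frac12-\frac1{K_k}\Big)\ge\frac c2\,\PP(A)\,|J_k'|\,p_k .
\]
By \eqref{eq:diverge2}, this contradicts $\sum_k\PP(F_k)\le2$.
\end{proof}

\subsection{Non-uniqueness when the series converges}

\begin{proof}[Proof of Proposition \ref{prop:failure}]
By \eqref{eq:regular} there is $n_*\ge3$ such that $\eps_n\le1/2$ for $n\ge n_*$. Consider a double star $t_{n,y}$ with $n\ge n_*$ whose two groups are non-empty and of different sizes. Give each leaf of the smaller group probability $(1+\eps_n)/n$, and spread the remaining probability evenly over the larger group. On all other trees let $q$ be uniform. Then $\bias_n(q)\le\eps_n$, and $q$ is invariant under left--right reflection.

For $n\ge n_*$ put
\[
\Pi_n=\prod_{m>n}\Big(1-\frac{\eps_m}{m-1}\Big),\qquad\text{so that}\qquad 1-2\delta_n\le\Pi_n\le\frac1{1+\delta_n}.
\]
Prune the double star with $N$ leaves and $Y_N=\lfloor N\Pi_N/2\rfloor<N/2$. Let $\tau$ be the largest $m\in[n_*,N]$ with $Y_m\ge m/2$, and let $\tau=0$ if there is none. For $m>\max(\tau,n_*)$, the probability that $Y_{m-1}=Y_m-1$ is $(1+\eps_m)Y_m/m$. It follows that
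\[
U_m=\frac{2Y_m}{m\,\Pi_m},
\]
stopped at $\max(\tau,n_*)$, is a martingale with $U_N\le1$. Up to sign, its increment $U_{m-1}-U_m$ is a centred Bernoulli variable multiplied by $2/((m-1)\Pi_{m-1})$. We claim that, for some $n_0\ge n_*$,
\begin{equation}\label{eq:trapped}
\PP(\tau\ge n_0)\le1/4\qquad\text{for all }N\ge n_0 .
\end{equation}

Put $\chi(n)=\min(\phi_n,\log n)$. This sequence is non-decreasing. Since $I(\eps)<\infty$, it tends to infinity and $\sum_nn^{-1}\chi(n)e^{-\chi(n)^2/2}<\infty$. Starting from a large $n_0$, set $\chi_j=\chi(n_j)$ and $n_{j+1}=\lceil(1+\chi_j^{-2})n_j\rceil$. If $n_j\le\tau<n_{j+1}$, then
\[
U_\tau-U_N\ge\Pi_\tau^{-1}-1\ge\delta_\tau\ge\phi_{n_j}/\sqrt{n_{j+1}} .
\]
Multiply the stopped increments with $m>n_j$ by $\sqrt{n_j-1}\,\Pi_{n_j}$. Since $\Pi_m$ increases with $m$, Lemma \ref{lem:gauss}(ii) applies to them with $v_m=\sqrt{n_j-1}/(m-1)$, $A=2$, $\sigma=1$ and $\gamma=n_j^{-1/2}$. It gives
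\[
\PP(n_j\le\tau<n_{j+1})\le2\bar\Phi(x_j)+Cn_j^{-1/8},\qquad x_j=\sqrt{\frac{n_j-1}{n_{j+1}}}\;\Pi_{n_j}\phi_{n_j}.
\]
For large $n$ we have $\Pi_n\phi_n\ge\chi(n)-1/\chi(n)$. If $\phi_n\ge2\log n$, this holds because $\Pi_n\ge1/2$. Otherwise it holds because $2\delta_n\le4n^{-1/2}\log n\le\chi(n)^{-2}$. Therefore $x_j\ge\chi_j-C/\chi_j$, and $\bar\Phi(x_j)\le C\chi_j^{-1}e^{-\chi_j^2/2}$. For $j\ge1$ we have $\log(n_j/n_{j-1})\ge1/(2\chi_j^2)$, so
\[
\chi_j^{-1}e^{-\chi_j^2/2}\le2\sum_{n_{j-1}\le n<n_j}\frac{\chi(n)}ne^{-\chi(n)^2/2}.
\]
In addition, at most $Ci^2$ of the $n_j$ lie in $[2^i,2^{i+1})$. The sum over $j\ge0$ of our bounds thus tends to zero as $n_0\to\infty$. This proves \eqref{eq:trapped}.

Let $P$ be a subsequential limit of these prunings as $N\to\infty$. Since $Y_N/N\to1/2$, Proposition \ref{prop:existence}(b) shows that $P\in\cP^q_{\bfT_*}$. The mirror image of $P$ lies in $\cP^q_{\bfT_*}$ too. By \eqref{eq:trapped}, $P$ gives probability at least $3/4$ to the event that $T_n\in\{t_{n,y}:y<n/2\}$ for all $n\ge n_0$. This event and its mirror image both occur only if $T_n$ is a star for all $n\ge n_0$, which is incompatible with $T_n\to\bfT_*$. Hence $P$ differs from its mirror image.
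\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scaling limits}\label{sec:scaling}

Deleting one leaf can move the mass of a neighbouring leaf a long way in the trimmed tree. The next lemma shows that few leaves are affected in this way.

\begin{lemma}\label{lem:lipschitz}
For $n\ge2$ and $t,s\in\TT_n$ we have $\dGP(t^\trim,s^\trim)\le8\Delta(t,s)$.
\end{lemma}

\begin{proof}
The set $\TT_2$ has one element, so a largest common restriction has at least two leaves. By the triangle inequality it suffices to prove $\dGP(t^\trim,t[X]^\trim)\le4k/n$ when $|X|=n-k\ge2$.

The vertices of $t[X]$ are vertices of $t$, and most recent common ancestors agree in the two trees. The uniform distributions on $X$ and on $L(t)$ are at total variation distance $k/n$. Hence $|m_t(v)-m_{t[X]}(v)|\le k/n$ for all vertices $v$ of $t[X]$. The relation $\mathcal R=\{(v,v):v\in t[X]^\trim\}$, which contains the pair of roots, therefore distorts distances by at most $4k/n$.

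For $\ell\in X$, let $O_\ell$ be the set of leaves of $t$ other than $\ell$ that descend from the parent of $\ell$. This set is non-empty. If it meets $X$, then $\ell$ has the same parent in $t$ and in $t[X]$. Otherwise call $\ell$ displaced. The parents of two displaced leaves are incomparable in the ancestral order, since otherwise one of the two leaves would lie in the set $O_\ell$ of the other. So the sets $O_\ell$ of the displaced leaves are disjoint subsets of $L(t)\setminus X$, and at most $k$ leaves are displaced.

For each of the other leaves in $X$, put mass $1/n$ on $(v,v)$, where $v$ is its parent. This measure on $\mathcal R$ has total mass at least $1-2k/n$. Its marginals are dominated by the measures of the two trimmed trees, so it extends to a coupling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
(i) Proposition \ref{prop:coupling} provides the coupling and the common limit $\bfT$. Given $\bfT$, the uniform chain has law $\rho_\bfT$. By Lemma \ref{lem:lipschitz} and Theorem \ref{thm:G2},
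\[
\dGP(T_n^\trim,\bfT)\le8\Delta(T_n,S_n)+\dGP(S_n^\trim,\bfT)\to0\qquad\text{almost surely.}
\]
For the last claim, apply Proposition \ref{prop:coupling} to a uniform chain with law $\rho_\bfT$.

(ii) Since $\sum_n\eps_n/n=\infty$, there is a sequence $x_n\in[1/4,1/2]$ that visits both endpoints infinitely often and for which $\theta_n=(n-1)(x_n-x_{n-1})$ satisfies $|\theta_n|\le\eps_n/8$. On $t_{n,y}$ with $n\ge3$ and $1/8\le y/n\le7/8$, give the right group total probability $y/n+\theta_n$, and let $q$ be constant on each group. On all other trees let $q$ be uniform. Then $\bias_n(q)\le\eps_n$.

Prune the double star with $N$ leaves and $Y_N=\lfloor Nx_N\rfloor$. The process $Y_m/m-x_m$ is a martingale until it leaves $[-1/8,1/8]$, and its increment at step $m$ has variance at most $1/(4(m-1)^2)$. For $\eta\le1/8$ and $3\le n\le N$, Doob's inequality gives
\[
\PP\Big(\max_{n\le m\le N}|Y_m/m-x_m|>\eta\Big)\le\frac1{\eta^2n}.
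\]
A subsequential limit as $N\to\infty$ is therefore a $q$-chain of double stars with $Y_n/n-x_n\to0$ almost surely. For large $n$, the measure on $T_n^\trim$ consists of two atoms at distance one, with masses $Y_n/n$ and $1-Y_n/n$. Along the two deterministic subsequences on which $x_n=1/4$ and $x_n=1/2$, these spaces converge almost surely to two different deterministic limits.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: proof of Proposition \ref{prop:hitting}}\label{sec:appendix}

We first recall the representation of a removal procedure by exponential clocks. We then use it to construct, for each target size $n$, a change of measure under which $T_n$ is very nearly a uniform restriction of $t$. Finally, we compare these changes of measure for different $n$.

\subsection{Exponential clocks}

Remove the elements of an $N$-element set $X_N$ one at a time, in steps $m=N,\dots,1$. At step $m$ we are given probability vectors $p_m(\cdot,s)$, $s\ge0$, on the remaining set $X_m$. They depend measurably on $s$ and on the previous steps. Draw an independent standard exponential variable $E_m$, then draw $x_m$ from $p_m(\cdot,E_m)$, and put $X_{m-1}=X_m\setminus\{x_m\}$. The \emph{total hazard} of $x$ is
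\[
H(x)=\sum_{m:\,x\in X_m}\int_0^{E_m}p_m(x,s)\,ds .
\]
The following is a version of a well-known fact; see \cite{Norros}.

\begin{lemma}\label{lem:hazard}
The variables $H(x)$, $x\in X_N$, are independent and standard exponential.
\end{lemma}

\begin{proof}
Fix numbers $a_x\ge0$, and put $g_m(s)=1+\sum_{x\in X_m}a_xp_m(x,s)$. Given the previous steps, the variable $(1+a_{x_m})\exp\big(-\int_0^{E_m}(g_m(s)-1)\,ds\big)$ has mean
\[
\int_0^\infty g_m(s)\exp\Big(-\int_0^sg_m(s')\,ds'\Big)\,ds=1 .
\]
Taking the product over $m$ gives $\EE\exp(-\sum_xa_xH(x))=\prod_x(1+a_x)^{-1}$.
\end{proof}

\subsection{Cancelling the bias}

Realise the $q$-pruning of $t\in\TT_N$ as $T_m=t[X_m]$, where $X_N=L(t)$ and $p_m(x,s)=q(T_m,x)$ for $m\ge2$. The $E_m$ are then independent of the pruning. We extend them to an i.i.d.\ sequence indexed by all $m\ge1$, and we add independent fair signs $\zeta_m$. Let $\cF_m$ be the $\sigma$-field generated by $(E_k,x_k,\zeta_k)$ for $m<k\le N$. Put
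\[
v_{n,m}=\frac{K\sqrt n}{m}\quad\text{for }n<m\le N,\qquad v_{n,m}=0\quad\text{otherwise.}
\]

\begin{lemma}\label{lem:steer}
Let $(\eps_m)$ be admissible, $K\ge4$ and $K^6\le n<N$. Suppose that $\phi_n^2\le K^2-2$ and that $\bias_m(q)\le\eps_m$ for $m>n$. Then there are $\cF_{m-1}$-measurable variables $Q_{n,m}$ with
\begin{equation}\label{eq:increments}
|Q_{n,m}|\le5v_{n,m}\le\tfrac12,\qquad\EE[Q_{n,m}\mid\cF_m]=0,\qquad\EE[Q_{n,m}^2\mid\cF_m]=v_{n,m}^2,
\end{equation}
such that $M_n=\prod_{m=n+1}^N(1+Q_{n,m})$ satisfies
\begin{equation}\label{eq:steered}
\big|\EE[M_n\II_{\{T_n\in B\}}]-h_B(t)\big|\le\frac{16K^4}{n}\qquad\text{for all }B\subseteq\TT_n .
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa_m=\sqrt{n(K^2-1)}/m$. By \eqref{eq:regular},
\begin{equation}\label{eq:small}
\max(\eps_m,\kappa_m,v_{n,m})\le K/\sqrt n\le K^{-2}\qquad\text{for }m>n .
\end{equation}

\textbf{Step 1: the modified procedure.} For $n<m\le N$ let $\eta_m(x)=mq(T_m,x)-1$ if $x\in X_m$, and let $\eta_m(x)=0$ for the leaves already removed. To every leaf $x$ of $t$, removed or not, we attach an \emph{excess} $R(x)$. It starts at zero and is carried over from each step to the next. During step $m$ it evolves for $0\le s\le E_m$ with right derivative
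\[
\frac{d}{ds}R(x)=\frac{\eta_m(x)+u_m(x,s)}{m}.
\]
Here $u_m(x,s)=-\kappa_m\operatorname{sgn}R(x)$ while $R(x)\ne0$. While $R(x)=0$, we let $u_m(x,s)$ be the point of $[-\kappa_m,\kappa_m]$ closest to $-\eta_m(x)$. Within a step this defines a continuous path with at most two linear pieces. The functions $u_m(x,\cdot)$ are defined on all of $[0,\infty)$ and are determined by $(E_k,x_k)_{m<k\le N}$.

Let $\bar u_m(s)$ be the average of $u_m(x,s)$ over $x\in X_m$, and put
\[
\tilde p_m(x,s)=\frac{1+\eta_m(x)+u_m(x,s)-\bar u_m(s)}{m},\qquad x\in L(t).
\]
By \eqref{eq:small} these numbers are positive, and their sum over $X_m$ is one. Let $\tilde\PP$ be the law of the removal procedure that uses $\tilde p_m$ in the steps $m>n$ and is unchanged afterwards. The $E_m$ are i.i.d.\ standard exponential under $\tilde\PP$ as well.

\textbf{Step 2: the excesses vanish.} Put
\[
V_m=\sum_{n<k\le m}(\eps_k-\kappa_k)\frac{E_k}{k},\qquad n\le m\le\infty .
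\]
The sequence $k\eps_k$ increases and $k\kappa_k$ is constant. The coefficients therefore change sign at most once, from negative to positive, and so $V_m\le\max(0,V_\infty)$ for all $m$.

Suppose that $R(x)\ne0$ at the end of step $n+1$, and that the last zero of $R(x)$ occurs in step $m$. After this zero, $|R(x)|$ has derivative at most $(\eps_k-\kappa_k)/k$ during step $k$. Its final value is thus at most a convex combination of $V_{m-1}$ and $V_m$, which forces $V_\infty>0$. So on the event $\{V_\infty\le0\}$ all excesses vanish at the end of step $n+1$.

Using $\sqrt{K^2-1}-\sqrt{K^2-2}\ge1/(2K)$, $n\ge4K^2$ and \eqref{eq:small}, we find
\[
\tilde\EE V_\infty\le\frac{\sqrt{K^2-2}}{\sqrt n}-\frac{\sqrt{n(K^2-1)}}{n+1}\le-\frac1{4K\sqrt n},
\qquad
\operatorname{Var}V_\infty\le\frac{K^2}{n}\sum_{k>n}\frac1{k^2}\le\frac{K^2}{n^2}.
\]
Chebyshev's inequality gives $\tilde\PP(V_\infty>0)\le16K^4/n$.

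\textbf{Step 3: the survivors are uniform.} On $\{V_\infty\le0\}$, the quantity
\[
\Lambda=\sum_{m=n+1}^N\int_0^{E_m}\tilde p_m(x,s)\,ds=\sum_{m=n+1}^N\int_0^{E_m}\frac{1-\bar u_m(s)}m\,ds
\]
is the same for all $x\in L(t)$. The total hazards of the modified procedure satisfy $H(x)\ge\Lambda$ for $x\in X_n$. As $\tilde p_m$ is positive, they satisfy $H(x)\le\Lambda$ for $x\notin X_n$. By Lemma \ref{lem:hazard} there are almost surely no ties, so on this event $X_n$ consists of the $n$ leaves with the largest total hazards. The same lemma shows that the latter set is uniformly distributed under $\tilde\PP$. Hence
\begin{equation}\label{eq:uniform}
|\tilde\PP(T_n\in B)-h_B(t)|\le16K^4/n .
\end{equation}

\textbf{Step 4: the density.} The density of $\tilde\PP$ with respect to $\PP$ is $\prod_{m=n+1}^N(1+Q'_m)$, where
\[
Q_m'=\frac{\tilde p_m(x_m,E_m)}{q(T_m,x_m)}-1=\frac{u_m(x_m,E_m)-\bar u_m(E_m)}{1+\eta_m(x_m)}.
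\]
We have $|Q_m'|\le4v_{n,m}$ and $\EE[Q_m'\mid\cF_m,E_m]=0$. By \eqref{eq:small},
\[
\EE[(Q_m')^2\mid\cF_m,E_m]=\frac1m\sum_{x\in X_m}\frac{(u_m(x,E_m)-\bar u_m(E_m))^2}{1+\eta_m(x)}\le\frac{\kappa_m^2}{1-K^{-2}}=v_{n,m}^2 .
\]
We fill up the variance with the signs, by setting
\[
Q_{n,m}=Q_m'+\zeta_m\big(v_{n,m}^2-\EE[(Q_m')^2\mid\cF_m]\big)^{1/2}
\]
for $n<m\le N$, and $Q_{n,m}=0$ for $m\le n$. Then \eqref{eq:increments} holds. Neither $Q_m'$ nor the coefficient of $\zeta_m$ depends on any of the signs. Averaging $M_n$ over the signs therefore gives $\prod_m(1+Q_m')$, and \eqref{eq:steered} follows from \eqref{eq:uniform}.
\end{proof}

\subsection{The second moment}

\begin{proof}[Proof of Proposition \ref{prop:hitting}]
We may assume that $J$ is non-empty, and we take $K_0$ large. Lemma \ref{lem:steer} provides variables $M_n$, $n\in J$, on one probability space. Put
\[
p=K^{-1}e^{-K^2/2},\qquad W_n=\II_{\{T_n\in B_n\}}\min\big(1,M_ne^{-K^2/2}\big),\qquad W=\sum_{n\in J}W_n .
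\]
We show that $\EE W\ge c|J|p$ and $\EE W^2\le C|J|p$. The proposition then follows from $\PP(W>0)\ge(\EE W)^2/\EE W^2$.

Since $K^2\le n\le N/K^2$ for $n\in J$, the sum $\sigma_n^2=\sum_mv_{n,m}^2$ satisfies
\begin{equation}\label{eq:sigma}
K^2-2\le K^2n\Big(\frac1{n+1}-\frac1{N+1}\Big)\le\sigma_n^2\le K^2 .
\end{equation}
For $n,n'\in J$ we also have $\sum_m(v_{n,m}+v_{n',m})^3\le8K^3e^{-5K^2}\le e^{-4K^2}$. Both applications of Lemma \ref{lem:gauss} below will thus have an error term of at most $Ce^{-K^2}$.

\textbf{First moment.} Let $\PP_n$ be the measure with density $M_n$ with respect to $\PP$. Under $\PP_n$, the conditional law of step $m$ given $\cF_m$ is reweighted by $1+Q_{n,m}$. For $|y|\le1/2$ we have
\[
(1+y)\log(1+y)=y+\tfrac12y^2+O(|y|^3),\qquad(1+y)\log^2(1+y)=y^2+O(|y|^3).
\]
By \eqref{eq:increments}, the variables $\log(1+Q_{n,m})-v_{n,m}^2/2$ therefore satisfy the assumptions of Lemma \ref{lem:gauss}(i) under $\PP_n$, with an absolute constant $A$. Their sum is $\log M_n-\sigma_n^2/2$. Using $\sigma_n\le K$, and $\bar\Phi(x)\le1/2-x/3$ for $0\le x\le1/2$, we get
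\[
\PP_n\big(\log M_n\ge K^2/2+9\big)\le\bar\Phi(9/K)+Ce^{-K^2}\le\frac12-\frac3K+Ce^{-K^2}.
\]
On the other hand, \eqref{eq:steered} gives $\PP_n(T_n\in B_n)\ge1/2-1/K-16K^4/n$. So the event $\{T_n\in B_n,\ \log M_n<K^2/2+9\}$ has probability at least $1/K$ under $\PP_n$. Consequently
\[
\EE W_n=\EE_n\big[\II_{\{T_n\in B_n\}}\min\big(M_n^{-1},e^{-K^2/2}\big)\big]\ge e^{-9}p .
\]

\textbf{Second moment.} Let $n\le n'$ be in $J$, and put $r=\sqrt{n/n'}$. Define $v_m=v_{n,m}+v_{n',m}$ and
\[
Z_m=\log(1+Q_{n,m})+\log(1+Q_{n',m})+\tfrac12\big(v_{n,m}^2+v_{n',m}^2\big),\qquad\Sigma=\sum_mZ_m .
\]
By \eqref{eq:increments}, under $\PP$ we have
\[
|Z_m|\le Cv_m,\qquad|\EE[Z_m\mid\cF_m]|\le Cv_m^3,\qquad\EE[Z_m^2\mid\cF_m]\le v_m^2+Cv_m^3 .
\]
The last bound uses only the Cauchy--Schwarz inequality for the mixed term $Q_{n,m}Q_{n',m}$, so we need no information on how the two corrections are related. Since $\sum_mv_{n,m}v_{n',m}\le K^2r$, Lemma \ref{lem:gauss}(ii) applies with $\sigma^2=2K^2(1+r)$.

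By \eqref{eq:sigma},
\[
W_nW_{n'}\le\min\big(1,M_nM_{n'}e^{-K^2}\big)\le e^2\min\big(1,e^{\Sigma-2K^2}\big).
\]
Writing $\min(1,e^z)=\int_0^\infty e^{-y}\II_{\{z\ge-y\}}\,dy$ and using the tail bound for $\Sigma$, we obtain
\[
\EE[W_nW_{n'}]\le C\,\EE\min\big(1,e^{\sigma G-2K^2}\big)+Ce^{-K^2}.
\]
Put $\theta=2K^2/\sigma^2=1/(1+r)$, so that $\theta\ge1-\theta\ge r/2$. Shifting the Gaussian variable gives
\[
\EE\min\big(1,e^{\sigma G-2K^2}\big)=e^{-K^2/(1+r)}\,\EE\big[e^{-\theta\sigma G}\min(1,e^{\sigma G})\big]\le e^{-K^2/(1+r)}\,\EE\,e^{-rK|G|/2}.
\]
Therefore
\begin{equation}\label{eq:pair}
\EE[W_nW_{n'}]\le Ce^{-K^2/(1+r)}\min\Big(1,\frac1{rK}\Big)+Ce^{-K^2}.
\end{equation}

Fix $n$, and let $n'$ be the $j$-th element of $J$ after $n$, where $j\ge0$. Then $\log(1/r)\ge j/(2K^2)$. If $r\ge1/2$, then
\[
\frac1{1+r}\ge\frac12+\frac{1-r}4\ge\frac12+\frac{\log(1/r)}8\ge\frac12+\frac j{16K^2},
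\]
so the first term in \eqref{eq:pair} is at most $Cp\,e^{-j/16}$. If $r<1/2$, that term is at most $Ce^{-2K^2/3}$. As $|J|\le K^3$, we conclude that
\[
\sum_{n'\in J,\ n'\ge n}\EE[W_nW_{n'}]\le Cp+CK^3e^{-2K^2/3}\le Cp .
\]
Summing over $n\in J$ gives $\EE W^2\le C|J|p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
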